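\documentclass[oneside,reqno]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\wh}{\widehat}
\newcommand{\ZR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZS}{\mathbb{S}}
\newcommand{\ZP}{\mathbb{P}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fourier decay rates from three scales]{Upper bounds for Fourier decay rates from three scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Du's upper bounds for the spherical and parabolic Fourier decay rates of fractal measures, in which the ball condition is tested at only three radii and neither duality nor a count of lattice points on spheres is needed.
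\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is how slowly the Fourier transform of a fractal measure can decay, on average, over a curved surface. Our terminology is that of \cite{LR,Du}.

\begin{definition}
For $0<\al\le d$, a positive Borel measure $\mu$ supported in the unit ball of $\ZR^d$ is called $\al$-dimensional when
$$
c_\al(\mu):=\sup_{x\in\ZR^d,\ r>0}r^{-\al}\mu(B(x,r))
$$
is finite.
\end{definition}

Let $S$ be the unit sphere $\ZS^{d-1}$ or the paraboloid $\ZP^{d-1}=\{(\xi,|\xi|^2):\xi\in\ZR^{d-1},\ |\xi|<1\}$, with surface measure $\si$. The decay rate $\be_d(\al,S)$ is the supremum of all $\be$ such that
\begin{equation}\label{decay}
\int_S|\wh\mu(R\xi)|^2\,d\si(\xi)\lesssim c_\al(\mu)\|\mu\|R^{-\be}
\end{equation}
holds uniformly in $R>1$ and in the $\al$-dimensional measure $\mu$. Mattila \cite{M} introduced such averages to study Falconer's distance problem \cite{F}, a full solution of which has recently been announced \cite{OAI}.

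The planar rates were determined by Mattila \cite{M} and Wolff \cite{W}. For $d\ge3$ one has
$$
\be_d(\al,S)\ge
\begin{cases}
\min\{\al,\frac{d-1}2\}, & 0<\al\le\frac d2, \quad\text{(Mattila \cite{M})}\\[2pt]
\frac{(d-1)\al}{d}, & \frac d2<\al<d, \quad\text{(Du \emph{et al.} \cite{DGOWWZ}, Du--Zhang \cite{DZ})}.
\end{cases}
$$
In the other direction, thickened lattices give
$$
\be_d(\al,S)\le\al-1+
\begin{cases}
\frac{2(d-\al)}{d}, & S=\ZS^{d-1},\ d\ge4, \quad\text{(Luc\`a--Rogers \cite{LR})}\\[2pt]
\frac{2(d-\al)}{d+1}, & S=\ZP^{d-1}, \quad\text{(Barcel\'o \emph{et al.} \cite{BBCRV})}.
\end{cases}
$$
Building on \cite{B,DKWZ}, Du \cite{Du} improved both upper bounds by placing a Knapp example in $m$ of the coordinates and a lattice in the rest. Our purpose is to give a simpler proof of the two main theorems of \cite{Du}. In each we first state a single inequality, valid for every admissible $m$, and then Du's explicit bounds, which follow by choosing $m$.

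For the sphere the relevant exponents are
$$
\ka_1(m):=\frac{d-m/2-\al}{d-m},\qquad \ka_2(m):=\frac{d-\al}{2(d-m)}.
$$

\begin{theorem}\label{thm:sph}
Let $d\ge4$ and $\frac d2<\al<d$. For every integer $0\le m\le\al$,
\begin{equation}\label{sph}
\be_d(\al,\ZS^{d-1})\le\al-1+2\max\{\ka_1(m),\ka_2(m)\}.
\end{equation}
In particular, $\be_d(\al,\ZS^{d-1})\le\al-1+2\ka(\al,d)$, where $\ka(\al,d)$ equals
\begin{itemize}
\item[(a)] $\ka_2(1)$, if $\al\in[d-1,d)$;
\item[(b)] $\min\{\ka_1(j-1),\ka_2(j)\}$, if $\al\in[d-j,d-j+1]$ and $2\le j\le\floor{\frac{d-1}2}$;
\item[(c)] $\ka_1(\frac d2-1)$, if $d$ is even and $\al\in(\frac d2,\frac d2+1]$;
\item[(d)] $\ka_1(\frac{d-1}2)$, if $d$ is odd and $\al\in(\frac d2,\frac{d+1}2]$.
\end{itemize}
\end{theorem}

For the paraboloid they are
$$
\ka_3(m):=\frac{d-m/2-\al}{d-m+1},\quad
\ka_4(m):=\frac{d-\al}{2(d-m+1)},\quad
\ka_5(m):=\frac{d-\al-1}{2(d-m-1)}.
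$$

\begin{theorem}\label{thm:prb}
Let $d\ge3$ and $\frac{d-1}2<\al<d$. For every integer $0\le m\le\min\{\al,d-2\}$,
\begin{equation}\label{prb}
\be_d(\al,\ZP^{d-1})\le\al-1+2\max\{\ka_3(m),\ka_4(m),\ka_5(m)\}.
\end{equation}
In particular, $\be_d(\al,\ZP^{d-1})\le\al-1+2\tilde\ka(\al,d)$, where $\tilde\ka(\al,d)$ equals
\begin{itemize}
\item[(a)] $\ka_4(1)$, if $\al\in[d-1,d)$;
\item[(b)] $\min\{\ka_3(j-1),\ka_4(j)\}$, if $\al\in[d-j,d-j+1]$ and $2\le j\le\floor{\frac{d+1}3}$;
\item[(c)] $\ka_3(j-1)$, if $\al\in[d-j,d-j+1]$ and $j=\floor{\frac{d+1}3}+1$;
\item[(d)] $\min\big\{\ka_3(j-2),\ \max\{\ka_3(j-1),\ka_5(j-1)\},\ \ka_5(j)\big\}$,\\
if $\al\in[d-j,d-j+1]$ and $\floor{\frac{d+1}3}+2\le j\le\floor{\frac d2}$;
\item[(e)] $\ka_3(\frac{d-3}2)$, if $d\ge7$ is odd and $\al\in(\frac{d-1}2,\frac{d+1}2]$;
\item[(f)] $\ka_3(\frac d2-1)$, if $d$ is even and $\al\in(\frac{d-1}2,\frac d2]$.
\end{itemize}
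\end{theorem}

The two lists are those of \cite[Theorems 1.1 and 1.2]{Du}, where some of the minima and maxima are also written out piecewise. The choice $m=0$ returns the bounds of \cite{LR,BBCRV} in these ranges of $\al$. As observed in \cite{Du}, Theorem \ref{thm:prb}(a) meets the lower bound above, so $\be_d(\al,\ZP^{d-1})=\frac{(d-1)\al}d$ for $d-1\le\al<d$.

\begin{remark}
Up to normalization and the use of boxes in place of balls, our measures are Du's. What is simplified is the proof that they work.

(a). The ball condition is checked at three radii, by convexity in the logarithm of the radius. This one argument serves both surfaces and produces the maxima in \eqref{sph} and \eqref{prb}. It replaces the longest part of \cite{Du}, which goes through every range of radii for each surface and treats two orderings of the scales for the paraboloid. A recent account of the case $m=1$, $\al=d-1$ of the paraboloid \cite{H} likewise goes through five ranges.

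(b). We do not look for a sphere containing many lattice points. We integrate \eqref{decay} over all the radii that occur, and use only that a sum of squares of integers is an integer. This removes the number-theoretic input of \cite{LR,Du}, together with the estimate for the area of the resulting spherical patches.

(c). We bound $\wh\mu$ from below directly, so there is no dual estimate, extension operator or test function. One scalar phase computation covers both surfaces.
\end{remark}

\begin{remark}
The individual tools are classical. Lemma \ref{lem:phase} is the usual argument that nearly integer phases cannot cancel, as in \cite{BBCRV,LR,Du}. That a lattice has few distances, and hence a popular one, goes back to Erd\H os \cite{E} and underlies Falconer's example \cite{F}. Spherical averages of thickened lattice-like sets were also studied by Iosevich and Rudnev \cite{IR}.
\end{remark}

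\noindent\textbf{Notation.} Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $d,\al,\be$, but not on $R$, which is always large. Lebesgue measure is written $|\cdot|$, and $\|\mu\|$ is the total mass of $\mu$. We put $\wh\mu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\mu(x)$; the factor $2\pi$ only rescales $R$ and has no effect on $\be_d(\al,S)$. Throughout, $n=d-m$ and $c=1/(20d^2)$.

\section{Proof of Theorem \ref{thm:sph} - The sphere}\label{sec:sph}

We begin with a construction that will be used for both surfaces. Given spacings $a_{m+1},\dots,a_d\in[1,R]$, let
$$
\La:=[0,cR^{1/2}]^m\times\prod_{i=m+1}^d\Big(\big(a_i\ZZ\cap[0,cR]\big)+[0,c]\Big),
\qquad
\mu(E):=\frac{|\La\cap RE|}{|\La|}.
$$
Since $\La\subset[0,2cR]^d$, this is a probability measure supported in the unit ball. Its Fourier transform will be governed by the set
$$
\La^*:=\Big\{\xi\in[0,1]^d:\ \xi_i\le R^{-1/2}\text{ for }i\le m,\ \ \dist(\xi_i,a_i^{-1}\ZZ)\le\frac{2d}R\text{ for }i>m\Big\},
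$$
and its mass in balls by the function
$$
N(r):=\min\{r,R^{1/2}\}^m\prod_{i=m+1}^d\max\{1,r/a_i\}.
$$
The next two lemmas are proved at the end of the section.

\begin{lemma}\label{lem:phase}
If $\xi\in\La^*$, then $|\wh\mu(R\xi)|\ge\frac12$.
\end{lemma}

\begin{lemma}\label{lem:ball}
If $N(R^{1/2})\le R^{\al/2}$ and $N(R)\le R^\al$, then $c_\al(\mu)\lesssim R^\al/N(R)$.
\end{lemma}

Both surfaces also use the same frequencies. Given $0<\ka\le\frac12$ and $1\le k\le n$, put
$$
q:=R^\ka,\qquad
J:=\Big(q^{-1}\ZZ\cap\big[\tfrac1{2d},\tfrac1d\big]\Big)+[0,R^{-1}],\qquad
\Om_k:=[0,R^{-1/2}]^m\times J^k.
$$
The set $J$ consists of $\sim q$ disjoint intervals, so
\begin{equation}\label{size}
|\Om_k|\sim R^{-m/2}(q/R)^k.
\end{equation}
Every $\xi\in\Om_k$ satisfies
\begin{equation}\label{squares}
\frac1{2d}\le|\xi|<1\qquad\text{and}\qquad\dist(|\xi|^2,q^{-2}\ZZ)\le\frac{2d}R.
\end{equation}
Indeed, there are at most $d$ coordinates, all at most $\frac1d+\frac1R$, and the last is at least $\frac1{2d}$. Moreover, each coordinate lies either in $[0,R^{-1/2}]$ or within $1/R$ of a point of $q^{-1}\ZZ\cap[0,1]$, so its square is within $2/R$ of $q^{-2}\ZZ$.

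Now suppose that \eqref{decay} holds for $S=\ZS^{d-1}$. Let $\ka=\max\{\ka_1(m),\ka_2(m)\}$, which lies in $(0,\frac12]$ because $\frac d2<\al<d$ and $m\le\al$. Take every $a_i$ equal to $q$. Then
$$
N(R)=R^{d-m/2-n\ka}\qquad\text{and}\qquad N(R^{1/2})=R^{d/2-n\ka},
$$
so the hypotheses of Lemma \ref{lem:ball} say precisely that $\ka\ge\ka_1(m)$ and $\ka\ge\ka_2(m)$.

By \eqref{squares}, the length of any $\xi\in\Om_n$ belongs to
$$
D:=\Big\{t\in\big[\tfrac1{2d},1\big]:\ \dist(t^2,q^{-2}\ZZ)\le\frac{2d}R\Big\}.
$$
This set is covered by $O(q^2)$ intervals of length $O(1/R)$. Since $\Om_n\subset\La^*$, Lemma \ref{lem:phase}, polar coordinates, \eqref{decay} at the radii $tR\sim R$, and Lemma \ref{lem:ball} give
$$
\frac{|\Om_n|}4\le\int_{\Om_n}|\wh\mu(R\xi)|^2\,d\xi
\le\int_D\int_{\ZS^{d-1}}|\wh\mu(tR\omega)|^2\,d\si(\omega)\,dt
\lesssim\frac{q^2}R\cdot\frac{R^{\al-\be}}{N(R)}.
$$
But $|\Om_n|N(R)\sim1$ by \eqref{size}. Hence $1\lesssim R^{\al-1+2\ka-\be}$ for all large $R$, which proves \eqref{sph}.

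It remains to choose $m$. As $\ka_1(m)-\ka_2(m)=(d-m-\al)/(2n)$, the maximum in \eqref{sph} is $\ka_1(m)$ when $\al\le d-m$ and $\ka_2(m)$ when $\al\ge d-m$. So we take $m=1$ in (a), both $m=j-1$ and $m=j$ in (b), $m=\frac d2-1$ in (c), and $m=\frac{d-1}2$ in (d). Each choice has $m<\frac d2<\al$. Only the two lemmas are left to prove.

\subsection{Proof of Lemma \ref{lem:phase}}
Let $x\in\La$ and $\xi\in\La^*$. For $i\le m$ we have $0\le x_i\xi_i\le c$. For $i>m$, write $x_i=ha_i+u$ and $\xi_i=\ell/a_i+v$, with $h,\ell\in\ZZ$, $0\le ha_i\le cR$, $0\le u\le c$ and $|v|\le2d/R$. Then
$$
|x_i\xi_i-h\ell|=|ha_iv+u\xi_i|\le(2d+1)c.
$$
Thus $\dist(x\cdot\xi,\ZZ)\le3d^2c<\frac16$, and
$$
\operatorname{Re}\wh\mu(R\xi)=\frac1{|\La|}\int_\La\cos(2\pi x\cdot\xi)\,dx\ge\frac12.
$$

\subsection{Proof of Lemma \ref{lem:ball}}
For $i>m$, the $i$-th factor of $\La$ consists of $\sim R/a_i$ disjoint intervals of length $c$, and an interval of length $2r$ meets $O(\max\{1,r/a_i\})$ of them. Multiplying over all the coordinates, we get
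$$
|\La|\sim N(R)\qquad\text{and}\qquad|\La\cap B(x,r)|\lesssim N(r).
$$
On each of the intervals $[1,R^{1/2}]$ and $[R^{1/2},R]$, the quantity $\log N(r)-\al\log r$ is a convex function of $\log r$, being a sum of linear functions and maxima of linear functions. It vanishes at $r=1$, and by hypothesis it is at most $0$ at $r=R^{1/2}$ and $r=R$. Hence $N(r)\le r^\al$ on all of $[1,R]$, and so
$$
|\La\cap B(x,r)|\lesssim r^\al.
$$
The same bound holds for $r<1$ because $r^d\le r^\al$, and for $r>R$ because $|\La|\lesssim R^\al$. Therefore $\mu(B(x,r))\lesssim(Rr)^\al/N(R)$ for all $x$ and $r$.

\section{Proof of Theorem \ref{thm:prb} - The paraboloid}\label{sec:prb}

Suppose that \eqref{decay} holds for $S=\ZP^{d-1}$. Let $\ka=\max\{\ka_3(m),\ka_4(m),\ka_5(m)\}$, which lies in $(0,\frac12]$ because $\frac{d-1}2<\al<d$ and $m\le\al$. We use the construction of Section \ref{sec:sph} with $q=R^\ka$, changing only the last spacing:
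$$
a_{m+1}=\dots=a_{d-1}=q,\qquad a_d=q^2.
$$
Now
$$
N(R)=R^{d-m/2-(n+1)\ka},\qquad
N(R^{1/2})=\max\big\{R^{d/2-(n+1)\ka},\,R^{(d-1)/2-(n-1)\ka}\big\},
$$
so the hypotheses of Lemma \ref{lem:ball} say precisely that $\ka$ is at least $\ka_3(m)$, $\ka_4(m)$ and $\ka_5(m)$.

If $\xi\in\Om_{n-1}$, then $(\xi,|\xi|^2)\in\ZP^{d-1}\cap\La^*$ by \eqref{squares}. Surface measure on a graph dominates Lebesgue measure on its base, so the two lemmas and \eqref{decay} give
$$
\frac{|\Om_{n-1}|}4\le\int_{\ZP^{d-1}}|\wh\mu(R\omega)|^2\,d\si(\omega)\lesssim\frac{R^{\al-\be}}{N(R)}.
$$
By \eqref{size}, $|\Om_{n-1}|N(R)\sim R/q^2$. Once again $1\lesssim R^{\al-1+2\ka-\be}$, which proves \eqref{prb}.

To read off (a)--(f), set
$$
s:=d-m-\al,\qquad w:=4\ka_5(m)-1=\frac{2s+3m-d-1}{n-1},
$$
and note that $w\le1$ since $\ka_5(m)\le\frac12$. The numbers $\ka_3(m),\ka_4(m),\ka_5(m)$ are respectively
$$
\frac{d-\al+s}{2(n+1)},\qquad\frac{d-\al}{2(n+1)},\qquad\frac{d-\al+w}{2(n+1)},
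$$
so they are ordered in the same way as $s,0,w$.

\begin{itemize}
\item Take $m=1$ in (a), both $m=j-1$ and $m=j$ in (b), and $m=j-1$ in (c). Here $3m\le d+1$. If $d\ge4$, then $n\ge3$ and $w\le\frac{2s}{n-1}\le\max\{s,0\}$. If $d=3$, then $m=1$ and $s<1$, so $w=2s-1<s$. In either case the maximum in \eqref{prb} is $\ka_3(m)$ when $\al\le d-m$ and $\ka_4(m)$ when $\al\ge d-m$.

\item Take $m=j-2$ in (d), $m=\frac{d-3}2$ in (e), and $m=\frac d2-1$ in (f). Here $s\ge1\ge w$, so the maximum is $\ka_3(m)$.

\item In (d), take also $m=j-1$ and $m=j$. For $m=j-1$ we have $s\ge0$, so the maximum is $\max\{\ka_3(m),\ka_5(m)\}$. For $m=j$ we have $-1\le s\le0$ and $3m\ge d+3$, so $w\ge0\ge s$ and the maximum is $\ka_5(m)$.
\end{itemize}

All these choices are admissible. They satisfy $0\le m\le\frac{d-1}2\le\min\{\al,d-2\}$, except possibly for $m=j=\frac d2$ in (d), where $m=d-j\le\al$ and $d\ge10$. Theorem \ref{thm:prb} is proved.

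\end{document}
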